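# Time-dependent $B\to M\ell^+\ell^-$ ($M=\pi^0,\,K_S$) Decays and a Determination of $|V_{td}/V_{ts}|$ Free of the Charm Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that $|V_{td}/V_{ts}|$ can be extracted from the decay-time distributions of $B_s\to K_S\ell^+\ell^-$ and $B^0\to\pi^0\ell^+\ell^-$ without calculating the charm loop or the form factor $f_+$, and without $SU(3)$ symmetry. One linear combination of the observables is independent of the charm matrix element of the current–current operators, to all orders in QCD and in any $q^2$ bin. Normalizing it to the charged-current decay removes $f_+$. If the width-difference term is not measured, we obtain sharp closed-form bounds for an arbitrary charm loop, one of which is saturated in a narrow bin. We estimate the remaining theoretical uncertainty to be $\sim2\%$. This compares with $\sim10\%$ in the analysis of Aliev, Kim and Savcı and $\sim4\%$ with lattice form factors, both of which take the charm loop from theory. About $10^4$ effectively tagged events are needed to reach this accuracy.

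## 1 Introduction

The ratio $|V_{td}/V_{ts}|$ fixes one side of the unitarity triangle. It is known to about 1% from $B_d$ and $B_s$ mixing [2]. New physics can affect mixing and decay differently, so a clean determination from $\Delta B=1$ transitions is an independent test of the Standard Model (SM).

The exclusive decays $B\to M\ell^+\ell^-$ have been used for this purpose in several ways:

* Aliev, Kim and Savcı [1] considered the rate ratios $\rho/K^*$ and $\pi/K$ in selected regions of $q^2$. With sum-rule form factors and a resonance model of the charm loop, they estimated a theoretical uncertainty of $\sim10\%$.
* The Fermilab Lattice and MILC Collaborations [3] obtained $|V_{td}/V_{ts}|=0.201(20)$ from the $\pi/K$ ratio. Their theoretical error at high $q^2$ is about 4%, with the charm loop taken from the operator product expansion (OPE). The $B\to K$ form factors have since been improved [4].
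* Khodjamirian and Rusov [5] added the direct CP asymmetry and calculated the nonlocal amplitudes at low $q^2$. With their method LHCb recently found $0.241^{+0.030}_{-0.027}$ [6].
* Form factors can be cancelled against those of charged-current decays [7, 8]. The charm loop remains in such ratios.
* Combining $b\to d$ and $b\to s$ data constrains the charm loop if $U$-spin symmetry is assumed [9, 10].

Every method above needs a calculation of the charm loop or a flavour symmetry relating two charm loops. This is a serious limitation. The $b\to s\ell^+\ell^-$ data prefer a shift of order $-1$ in $C_9$, and a charm-loop origin of that shift has not been excluded [10].

In this work we remove the charm loop by means of its weak phase. In $b\to d$ transitions this phase differs from that of the top amplitude by $\beta$. One superposition of $B$ and $\bar B$ therefore cannot decay through the charm amplitude, and its rate is calculable.

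The algebra that isolates one of two weak amplitudes is known from nonleptonic decays [11, 12], where the isolated amplitude is an unknown hadronic quantity. Related ideas are used in rare kaon decays [13, 14]. Mixing effects in $B\to M\ell^+\ell^-$ were studied in [15, 16], and the time-dependent asymmetry of $B_s\to K^0\ell^+\ell^-$ was left for future work in [5]. To our knowledge these observables have not been used to eliminate the charm loop from a CKM determination. Our main results are Eqs. (12)–(14) and (19)–(20).

Section 2 contains the derivations. Section 3 estimates the remaining uncertainties and the required number of events.

## 2 Theory of time-dependent $B\to M\ell^+\ell^-$ ($M=\pi^0,K_S$) decays

We work in the SM, at leading order in the electromagnetic coupling $\alpha$ and in the isospin limit. We neglect lepton masses and CP violation in $B$ and $K$ mixing. Under these assumptions the relations of this section hold to all orders in QCD.

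Let $\lambda_p=V_{pb}V_{pd}^*$. We use the operator basis of [1] and write ${\cal O}^c_{1,2}$ for the current–current operators with charm quarks. It is customary to eliminate $\lambda_c$ by unitarity. We eliminate $\lambda_u$ instead:

$$
{\cal H}_{eff}=-\frac{4G_F}{\sqrt2}\Big\{\lambda_t\Big[\sum_{i=3}^{10}C_i{\cal O}_i+\sum_{i=1}^2C_i{\cal O}_i^u\Big]-\lambda_c\sum_{i=1}^2C_i\,({\cal O}_i^c-{\cal O}_i^u)\Big\}. \tag{1}
$$

The hadronic operators produce the lepton pair through a photon, so they contribute only to the vector lepton current. For a pseudoscalar meson $P$, current conservation allows a single Lorentz structure. Since $-\lambda_c/\lambda_t=|\lambda_c/\lambda_t|\,e^{-i\beta}$, the amplitude for $\bar B(p_1)\to P(p_2)\ell^+\ell^-$ is

$$
{\cal M}=\frac{G_F\alpha}{2\sqrt2\pi}\,\lambda_t\,f_+\,(p_1+p_2)^\mu\Big[\big(Z+e^{-i\beta}x\big)\,\bar\ell\gamma_\mu\ell+C_{10}\,\bar\ell\gamma_\mu\gamma_5\ell\Big], \tag{2}
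$$

where

$$
Z=C_9+\frac{2m_bC_7}{m_B+m_P}\frac{f_T}{f_+}+Y_u+Y_{pen},\qquad x=\Big|\frac{\lambda_c}{\lambda_t}\Big|\,(Y_c-Y_u). \tag{3}
$$

Here $f_T/f_+>0$. The functions $Y_c$, $Y_u$ and $Y_{pen}$ are the complete nonlocal matrix elements, divided by $f_+$, of ${\cal O}^c_{1,2}$, ${\cal O}^u_{1,2}$ and ${\cal O}_{3-6,8}$. In particular $Y_c$ includes all charmonium resonances, soft-gluon effects and rescattering of charmed mesons. We treat $x(q^2)$ as an arbitrary complex function. The CP-conjugate amplitude follows from $\lambda_t\to\lambda_t^*$ and $\beta\to-\beta$, with the same $Z$ and $x$.

The rare and charged-current spectra are (see e.g. [3, 5])

$$
\begin{aligned}
\frac{d\Gamma(\bar B\to P\ell^+\ell^-)}{dq^2}&=\frac12\,\frac{G_F^2\alpha^2|\lambda_t|^2}{192\pi^5}\,|\vec p_2|^3f_+^2\Big(|Z+e^{-i\beta}x|^2+C_{10}^2\Big),\\
\frac{d\Gamma(\bar B\to P^+\ell^-\bar\nu)}{dq^2}&=S_{EW}\,\frac{G_F^2|V_{ub}|^2}{24\pi^3}\,|\vec p_2|^3f_+^2 .
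\end{aligned}\tag{4}
$$

The factor $1/2$ applies to $P=\pi^0$ and $K_S$, and $S_{EW}$ is the short-distance electroweak factor. The partner of $B^0\to\pi^0$ is $\bar B^0\to\pi^+\ell^-\bar\nu$, and the partner of $B_s\to K_S$ is $\bar B_s\to K^+\ell^-\bar\nu$. In each pair the form factors are related by isospin alone.

Fix any $q^2$ bin. We denote by $\langle\cdots\rangle$ the average over it with weight $|\vec p_2|^3f_+^2$, which is the measured charged-current spectrum. Define

$$
\Gamma_0=\frac{\alpha^2}{16\pi^2S_{EW}}\,\Gamma(\bar B\to P^+\ell^-\bar\nu)\Big|_{\rm bin},\qquad \kappa=\Big|\frac{V_{tb}V_{td}}{V_{ub}}\Big|^2 . \tag{5}
$$

The decay rate of an initial $B$ (upper sign) or $\bar B$ (lower sign) has the standard form

$$
\Gamma(t)=\Gamma_0\,e^{-\Gamma_Bt}\Big[{\cal G}\cosh\frac{\Delta\Gamma t}{2}-\eta\,{\cal D}\sinh\frac{\Delta\Gamma t}{2}\mp\big({\cal C}\cos\Delta mt+\eta\,{\cal S}\sin\Delta mt\big)\Big]. \tag{6}
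$$

Here $\Delta\Gamma=\Gamma_L-\Gamma_H$, and $\eta=+1$ for $\pi^0$ and $-1$ for $K_S$. The coefficients ${\cal G},{\cal C},{\cal S},{\cal D}$ are thus directly measurable.

The two lepton currents have the same CP parity and do not interfere in the rate. Introducing $\bar a=(Z+e^{-i\beta}x,\;C_{10})$ and $a=(Z+e^{i\beta}x,\;C_{10})$, we have

$$
{\cal G}=\frac\kappa2\big\langle|\bar a|^2+|a|^2\big\rangle,\qquad
{\cal C}=\frac\kappa2\big\langle|\bar a|^2-|a|^2\big\rangle,\qquad
{\cal D}+i{\cal S}=\kappa\,e^{-i\phi}\,\langle\bar a\cdot a^*\rangle . \tag{7}
$$

The factor $e^{-i\phi}$ is the product of $\lambda_t/\lambda_t^*$ and the mixing phases. For $B^0\to\pi^0$ these cancel. For $B_s\to K_S$ the product is $V_{ts}V_{td}^*V_{cd}V_{cs}^*$ divided by its complex conjugate, which equals $e^{2i(\beta+\beta_s)}$. With $\psi\equiv\phi+2\beta$,

$$
B^0\to\pi^0:\ \ \phi=0,\ \ \psi=2\beta;\qquad\quad B_s\to K_S:\ \ \phi=-2(\beta+\beta_s),\ \ \psi=-2\beta_s . \tag{8}
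$$

We collect the charm-independent input in

$$
N=\langle|Z|^2\rangle+C_{10}^2,\qquad \chi=\langle|Z|^2\rangle/N<1, \tag{9}
$$

and introduce four real unknowns,

$$
n=\kappa N,\qquad u+iv=\kappa\langle xZ^*\rangle,\qquad w=\kappa\langle|x|^2\rangle . \tag{10}
$$

Expanding Eq. (7) gives

$$
{\cal G}=n+2u\cos\beta+w,\qquad {\cal C}=2v\sin\beta,\qquad
{\cal D}+i{\cal S}=e^{-i\phi}\big(n+2u\,e^{-i\beta}+w\,e^{-2i\beta}\big). \tag{11}
$$

The rate and the direct asymmetry give only ${\cal G}$ and ${\cal C}$. A change in $n$ can then be compensated by a change in $u$, the dispersive part of the charm loop. This is why those observables alone cannot determine $V_{td}$.

**Elimination of the charm loop.** By Eq. (11),

$$
{\rm Re}\big[e^{i\psi}({\cal D}+i{\cal S})\big]=n\cos2\beta+2u\cos\beta+w .
$$

Subtracting this from ${\cal G}$ cancels both $u$ and $w$:

$$
\boxed{\;{\cal G}-{\cal D}\cos\psi+{\cal S}\sin\psi=2\kappa N\sin^2\beta\;} \tag{12}
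$$

This identity is linear in the event distribution. It holds in any bin and for any $x(q^2)$.

The two expressions for the height of the unitarity triangle give $|\lambda_t|\sin\beta=|\lambda_u|\sin\gamma$, so that $\kappa\sin^2\beta=|V_{ud}|^2\sin^2\gamma$. For $B_s\to K_S\ell^+\ell^-$, Eq. (12) therefore becomes

$$
\sin^2\gamma=\frac{{\cal G}-{\cal D}\cos2\beta_s-{\cal S}\sin2\beta_s}{2\,|V_{ud}|^2N}. \tag{13}
$$

For $\beta_s\to0$, half the numerator is the coefficient of $e^{-\Gamma_Lt}$ in Eq. (6). The charm-free quantity is essentially the decay rate of the short-lived $B_s$ eigenstate.

To convert this into $|V_{td}/V_{ts}|$, put $\lambda^s_p=V_{pb}V_{ps}^*$ and $\tan\theta_C=|V_{us}/V_{ud}|$, and write

$$
|V_{td}/V_{ts}|=|V_{cd}/V_{cs}|\;|\lambda_t/\lambda_c|\;|\lambda^s_c/\lambda^s_t| .
$$

The middle factor equals $\sin\gamma/\sin(\beta+\gamma)$. Up to relative corrections of order $\theta_C^4$, the first factor equals $\tan\theta_C$ and $\lambda_u^s/\lambda_c^s=-\tan^2\theta_C\,\lambda_u/\lambda_c$. Using $\lambda_t^s=-\lambda_c^s-\lambda_u^s$, we obtain

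$$
\Big|\frac{V_{td}}{V_{ts}}\Big|=\tan\theta_C\,\frac{\sin\gamma}{\sin(\beta+\gamma)}\Big[1-\tan^2\theta_C\,\frac{\sin\beta\cos\gamma}{\sin(\beta+\gamma)}+O(\theta_C^4)\Big]. \tag{14}
$$

We take the experimentally established branch $\gamma<90^\circ$. The small angle $\beta_s$ is fixed by the same triangle. Because $\beta+\gamma\simeq90^\circ$, Eq. (13) measures $|V_{td}/V_{ts}|$ almost directly.

**Determination without ${\cal D}$.** The coefficient ${\cal D}$ is out of reach for $B^0$, whose width difference is tiny, and it is statistically costly for $B_s$. Suppose that only ${\cal G}$, ${\cal C}$ and ${\cal S}$ are known. From Eq. (11),

$$
{\cal S}=-n\sin\phi-2u\sin(\phi+\beta)-w\sin\psi ,
$$

and therefore

$$
n_0\equiv\frac{{\cal G}\sin(\phi+\beta)+{\cal S}\cos\beta}{\sin\beta\cos\phi}=n-kw,\qquad k=\frac{\cos\psi}{\cos\phi}. \tag{15}
$$

Both modes have $k>0$. Thus $n_0$ is a lower bound on $n$, and it contains no term linear in the charm loop. For $B^0\to\pi^0\ell^+\ell^-$ it is simply ${\cal G}+{\cal S}\cot\beta$.

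The data also constrain the quadratic term. Inserting $n=n_0+kw$ into ${\cal G}$ gives

$$
u=u_0-hw,\qquad u_0=\frac{{\cal G}-n_0}{2\cos\beta},\qquad h=\frac{1+k}{2\cos\beta}, \tag{16}
$$

while $v={\cal C}/(2\sin\beta)$. Projecting $x$ on $Z$ shows that

$$
\Delta\equiv w-\frac{u^2+v^2}{\chi n}=\kappa\,\min_{z\in\mathbb C}\big\langle|x-zZ|^2\big\rangle\ \ge0 . \tag{17}
$$

Multiplying by $-\chi n$ and using Eqs. (15) and (16), we find

$$
Q(w)\equiv c_2w^2-c_1w+c_0=-\chi n\Delta\le0, \tag{18}
$$

with

$$
c_2=h^2-\chi k,\qquad c_1=2hu_0+\chi n_0,\qquad c_0=u_0^2+v^2 .
$$

The leading coefficient is positive, since $h^2\ge(1+k)^2/4\ge k>\chi k$. Hence $w$ lies between the roots $w_\pm$ of $Q$, and

$$
\boxed{\;n_-\le\kappa N\le n_+,\qquad n_\pm=n_0+k\,w_\pm,\qquad w_\pm=\frac{c_1\pm\sqrt{c_1^2-4c_2c_0}}{2c_2}\;} \tag{19}
$$

These bounds are the best possible for an arbitrary charm loop. To see this, take any $w\in[w_-,w_+]$ with $n=n_0+kw>0$. Set $\kappa=n/N$, define $u$ by Eq. (16), and choose

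$$
x=\frac{u+iv}{\chi n}\,Z+y,\qquad \langle yZ^*\rangle=0,\qquad \kappa\langle|y|^2\rangle=-\frac{Q(w)}{\chi n}\ge0 .
$$

This function reproduces Eq. (10), and therefore the given values of ${\cal G}$, ${\cal C}$ and ${\cal S}$.

At fixed $q^2$ one has $\Delta=0$, so $n$ equals $n_-$ or $n_+$ exactly. The branch is decided by the sign of

$$
\Omega\equiv c_1-2c_2w=\chi n+2hu+\chi kw .
$$

Let $r^2=\langle|x|^2\rangle/\langle|Z|^2\rangle$. Equation (17) gives $|u|\le\chi nr$, so $\Omega\ge\chi n(1-2hr)$. In particular $\Omega>0$ whenever $r<1/(2h)$.

For $\Omega>0$ we can bound the effect of a finite bin. Equation (18) reads $c_2(w-w_-)(w_+-w)=\chi n\Delta$, and

$$
c_2(w_+-w)=c_1-c_2w_--c_2w\ \ge\ \Omega .
$$

It follows that

$$
0\le\kappa N-n_-\le k\,\Delta\,\frac{\chi n}{\Omega}. \tag{20}
$$

On this branch, a charm loop that mimics a rescaling of $Z$ is removed exactly. Only the variation of $x/Z$ within the bin survives, and it enters at second order.

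**A check that does not use $Z$.** If all four coefficients are measured, Eq. (11) also gives

$$
{\cal G}-{\cal D}\cos\phi+{\cal S}\sin\phi=2w\sin^2\beta,\qquad
{\cal G}^2-{\cal C}^2-{\cal S}^2-{\cal D}^2=4\sin^2\beta\,(nw-u^2-v^2).
$$

For $w\ne0$, Eq. (17) and $(1-\chi)n=\kappa C_{10}^2$ then imply

$$
\kappa\,C_{10}^2\le\frac{{\cal G}^2-{\cal C}^2-{\cal S}^2-{\cal D}^2}{2\,({\cal G}-{\cal D}\cos\phi+{\cal S}\sin\phi)}, \tag{21}
$$

with equality at fixed $q^2$. This relation needs no nonlocal matrix element at all. It is well conditioned only where $|x|\sim|Z|$, as on the flanks of the narrow charmonia, so we regard it as a check on the calculated $N$.

## 3 Numerical analysis and discussions

We take $\beta=22.6^\circ$, $\gamma=66^\circ$, $\tan\theta_C=0.231$ and $|C_{10}|\simeq4.2$. We consider the region $15<q^2<22\ {\rm GeV}^2$, where $Z$ is given by the OPE [8, 17] and $|Z|\simeq3.5$–$4$. Then $N\simeq30$–$34$. For $\pi^0$ we have $k=0.70$ and $1/(2h)=0.54$, and for $K_S$ we have $k=1.47$ and $1/(2h)=0.37$.

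A simple example shows how the method works. Take $B^0\to\pi^0\ell^+\ell^-$ with $\sin\beta=5/13$, $\kappa=1$ and $Z=|C_{10}|=4$, so that $n=32$. Let $x=-1$, which is the size suggested by the $b\to s$ data. Then ${\cal G}=333/13$, ${\cal S}=400/169$ and ${\cal C}=0$.

* Using the rate and ignoring $x$ gives $n=25.6$, so $|V_{td}|$ is too small by 10.5%.
* Equation (15) gives $n_0=5289/169=31.3$, and the error falls to 1.1%.
* In Eq. (18), $(c_2,c_1,c_0)=(169,\,3369,\,3200)/338$. Thus $w_-=1$ and $n_-=32$ exactly.

We now turn to the theoretical uncertainty. Differentiating Eq. (14) gives

$$
\delta\ln|V_{td}/V_{ts}|=0.99\,\delta\ln\sin\gamma-0.04\,\delta\beta . \tag{22}
$$

By Eq. (13), the error from $N$ is therefore that of $\sqrt N$. An error $\delta Z$, understood as an rms value over the bin, contributes

$$
|\delta\ln\sqrt N|=\frac{|{\rm Re}\langle Z^*\delta Z\rangle|}{N}\le\frac{\sqrt{\langle|Z|^2\rangle}}{\langle|Z|^2\rangle+C_{10}^2}\,\delta Z\le\frac{\delta Z}{2|C_{10}|}\simeq0.12\,\delta Z . \tag{23}
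$$

The last bound does not depend on the central value of $Z$. Table 1 lists the contributions. Unlike the relations of Section 2, its entries are estimates.

| Source | $\delta Z$ | Error (%) |
|---|---|---|
| Charm loop of ${\cal O}^c_{1,2}$ | – | 0 |
| Normalization of $f_+$, $SU(3)$ breaking | – | 0 |
| Higher orders in $\alpha_s$ | 0.10 | 1.2 |
| $f_T/f_+$ | 0.05 | 0.6 |
| Power corrections | 0.03 | 0.4 |
| Duality violation in light-quark loops | 0.05 | 0.6 |
| Charm quarks in ${\cal O}_{3-6}$ | 0.06 | 0.7 |
| $C_{10}$ and electroweak normalization | – | 0.7 |
| Isospin breaking | – | 0.5 (1.0) |
| QED, muon mass, CP violation in mixing | – | 0.7 |
| **Sum in quadrature** | | **2.0 (2.2)** |

**Table 1.** Estimated theoretical error of $|V_{td}/V_{ts}|$ from $B_s\to K_S\ell^+\ell^-$. Values for $|V_{td}/V_{ub}|$ from $B^0\to\pi^0\ell^+\ell^-$ are in brackets where they differ.

The entries are obtained as follows.

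* The two-loop matrix elements with massless quarks that enter $Z$ are known [18]. We allow 2.5% of $C_9$ for higher orders.
* The $C_7$ term in Eq. (3) has magnitude $\simeq0.5$. We allow 10% for $f_T/f_+$.
* For the charm loop, the dimension-five correction is $0.019-0.012i$ at $q^2=15\ {\rm GeV}^2$ [17]. The same formula gives less for a massless quark. Valence annihilation through ${\cal O}^u_{1,2}$ is absent in $B_s\to K_S$. For $B^0\to\pi^0$, Eq. (32) of [17] with a colour-suppressed coefficient as large as 0.3 gives about 0.013.
* The up-quark loop has $|Y_u|\lesssim1$ and is probed at $\sqrt{q^2}\gtrsim3.9$ GeV, far above the light resonances. We allow a 5% violation of duality.
* The penguin operators contain $c\bar c$ pairs with coefficient $\lambda_t$, and these are not cancelled in Eq. (12). Their colour-singlet vector coefficient nearly vanishes. Their octet coefficient, relative to that in $Y_c$, is $|C_4+C_6|/C_2\lesssim0.06$. We multiply this by a nonperturbative excess of order one in $Y_c$.
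* We allow 1% for $C_{10}$, which enters with weight $1-\chi$, and 0.5% for the overall electroweak normalization.
* Isospin breaking is taken larger for $\pi^0$ because of $\pi^0$–$\eta$ mixing.
* We assume that universal radiative corrections are removed in the usual way [19]. For muons, the term proportional to $m_\mu^2C_{10}^2f_0^2$ has the opposite CP parity and is enhanced by $\cot^2\beta$ in Eq. (12). It shifts the result by about 1%. It contains no nonlocal contribution and can be subtracted using $f_0/f_+$.

If Eq. (19) is used instead of Eq. (12), there is also the bias bounded in Eq. (20). For $|u|\ll\chi n$ it amounts to about $k\sigma_x^2/(2N)$ in $|V_{td}|$, where $\sigma_x^2=\Delta/\kappa$. For $\sigma_x=0.5$ this is 0.3% for $\pi^0$ and 0.6% for $K_S$, and it decreases with the bin width.

The two modes are complementary. Equation (13) for the $B_s$ mode needs only a rough value of $\beta$. The $B^0$ mode gives $\kappa$, and converting this to $|V_{td}/V_{ts}|$ adds 0.4% for each $0.1^\circ$ of error on $\beta$.

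Next we estimate the number of events required. Let $N_{eff}$ be the equivalent number of background-free, perfectly tagged decays. Then

$$
\delta({\cal S}/{\cal G})\simeq\Big(N_{eff}\,\overline{\sin^2\Delta mt}\Big)^{-1/2},
$$

where the time average is 0.35 for $B^0$ and 0.5 for $B_s$. For small $x$, Eq. (15) gives $\delta n/n\simeq(\cot\beta/\cos\phi)\,\delta({\cal S}/{\cal G})$. Hence

$$
\frac{\delta|V_{td}|}{|V_{td}|}\simeq\frac{2.0}{\sqrt{N_{eff}}}\quad(\pi^0),\qquad\quad
\frac{\delta|V_{td}|}{|V_{td}|}\simeq\frac{2.5}{\sqrt{N_{eff}}}\quad(K_S). \tag{24}
$$

Thus $10^3$ effective events give 6–8%, and about $10^4$ are needed to match Table 1. The charged-current rate in the same bin must be known to a few percent. The experimental technique exists, since LHCb has measured the time-dependent asymmetry of $B^0\to K_S\mu^+\mu^-$ [20]. However, the $b\to d$ branching fractions are of order $10^{-8}$, and we do not expect present experiments to reach the theoretical limit.

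The derivation applies formally to $b\to s$ transitions with $\beta\to-\beta_s$. The statistical error is then amplified by $\cot\beta_s\simeq54$, so we claim no practical improvement for $|V_{ts}|$ by itself.

In summary, the decay-time distributions of $B_s\to K_S\ell^+\ell^-$ and $B^0\to\pi^0\ell^+\ell^-$ separate the top amplitude from the charm loop of the current–current operators. Together with the charged-current decays and CKM unitarity, they determine $|V_{td}/V_{ts}|$ with an estimated theoretical uncertainty of $\sim2\%$. This estimate holds even if the charm loop is responsible for the whole present tension in $b\to s\ell^+\ell^-$.
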